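\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\avg}{\operatorname{avg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximum volume of sporadic empty simplices and hollow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 52B20; Secondary 11H06, 14M25.}
\keywords{Lattice polytopes, empty simplices, hollow polytopes, maximum volume, Sylvester sequence, terminal singularities.}

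\begin{abstract}
A polytope is \emph{hollow} if it has no interior lattice points, and a lattice simplex is \emph{empty} if its only lattice points are its vertices. Those that do not project onto a hollow polytope of smaller dimension are called \emph{sporadic}. The classification of empty $4$-simplices by Iglesias-Vali\~no and Santos rests on a volume bound for the sporadic ones.

We determine the largest determinant of a sporadic empty $d$-simplex up to an absolute constant. Let $(s_i)=(2,3,7,43,\dots)$ be the Sylvester sequence.

- We show that for $d\ge4$ every sporadic hollow lattice $d$-polytope has normalized volume at most $(s_d-1)^2$, with equality for a single simplex. We also give the sharp bound for rational polytopes of any given denominator.

- We construct, for $d\ge10$, doubly exponentially many sporadic empty $d$-simplices of determinant greater than $(s_d-1)^2/500$.

The first result gives the optimal bound in the finiteness theorems of Nill--Ziegler and Averkov--Wagner--Weismantel (2011).
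\end{abstract}

\maketitle

\section{Introduction}

A convex body in $\R^d$ is \emph{hollow} if no point of $\Z^d$ lies in its interior. A lattice simplex is \emph{empty} if it has no lattice points other than its vertices. We consider these objects up to \emph{unimodular equivalence}, that is, up to affine automorphisms of $\Z^d$. We write $\vol$ for Euclidean volume and $\Vol=d!\vol$ for normalized volume. The normalized volume of a lattice simplex is called its \emph{determinant}.

Two classical reasons for wanting to classify them are:
\begin{itemize}
\item Empty simplices with a marked vertex encode terminal abelian quotient singularities~\cite{MMM}.
\item Maximal hollow polyhedra generate cutting planes in mixed-integer optimization; see~\cite{AWW}.
\end{itemize}

The classification is organized by projections. A \emph{$t$-projection} of $K\subset\R^d$ is its image under an affine map $\R^d\to\R^t$ that sends $\Z^d$ onto $\Z^t$. We call a hollow $d$-polytope \emph{sporadic} if it has no hollow $t$-projection with $1\le t<d$. Every hollow lattice polytope is either sporadic or belongs to the infinite family of those that project onto a given sporadic one. Moreover:

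\begin{theorem}[Nill and Ziegler~\cite{NZ}]
\label{thm:NZ}
There are finitely many sporadic hollow lattice $d$-polytopes. Their Euclidean volume is at most
$\big(8(d-1)15^{2^{2d-1}}+1\big)^d$.
\end{theorem}

A bound of the same type for maximal hollow polytopes, which are all sporadic, is due to Averkov, Wagner and Weismantel~\cite{AWW}. Both papers also treat rational polytopes with a fixed denominator. These bounds are much too large for an enumeration, and much larger than the known examples. To state what else is known, let $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$, and consider the simplex
\[
S_d:=\conv\big(0,\,s_1e_1,\dots,s_{d-1}e_{d-1},\,(s_d-1)e_d\big).
\]
It is hollow and sporadic, and $\Vol(S_d)=(s_d-1)^2<2^{2^d}$.

\begin{theorem}[Known results on sporadic polytopes]
\label{thm:known}
\
\begin{enumerate}
\item For $d=1,2,3$ the largest normalized volume of a sporadic hollow lattice $d$-polytope is $1$, $4$, $36$ \cite{AKW,AWW,NZ}. No empty triangle or tetrahedron is sporadic~\cite{White}.
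\item Sporadic hollow lattice $4$-simplices of width at least three have determinant at most $5058$ \cite{IS1}.
\item There are $2461$ sporadic empty $4$-simplices, and their largest determinant is $419$ \cite{IS2}.
\item Among sporadic hollow lattice $d$-polytopes, $S_d$ contains the longest lattice segment~\cite{AKN}.
\end{enumerate}
\end{theorem}

Our main result says what becomes of the number $419$ in higher dimension:

\begin{theorem}
\label{thm:main}
For every $d\ge10$, the largest determinant of a sporadic empty $d$-simplex lies strictly between $(s_d-1)^2/500$ and $(s_d-1)^2$.
\end{theorem}

The two inequalities come from two more precise statements. For a positive integer $N$ we use throughout the notation
\[
N_0:=N,\qquad N_{i+1}:=N_i(N_i+1).
\]
For $N=1$ this is the sequence $N_i=s_{i+1}-1$. In Section~\ref{sec:upper} we find the optimal form of Theorem~\ref{thm:NZ}:

\begin{theorem}
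\label{thm:upper}
Let $d\ge4$ and $q\ge1$. The largest normalized volume of a sporadic hollow $d$-polytope with vertices in $\frac1q\Z^d$ equals $q_{d-1}^{\,2}/q^{d+1}$. For $q=1$ this is $(s_d-1)^2$, and it is attained only by $S_d$.
\end{theorem}

In dimension four the bound is $1764$. It improves on Theorem~\ref{thm:known}(2), and it applies to all polytopes, of any width. In dimension five it is $3\,261\,636$.

The simplex $S_d$ has lattice points in the relative interior of every facet, so one might expect empty simplices to be far smaller. In Section~\ref{sec:lower} we show that they are not:

\begin{theorem}
\label{thm:lower}
For $d\ge10$ there are at least $\lfloor(s_d-1)/7000\rfloor$ non-equivalent sporadic empty $d$-simplices of determinant greater than $(s_d-1)^2/500$.
\end{theorem}

Since $\Z^d$ has at most $D^d$ sublattices of index $D$, the two theorems show that the number of sporadic empty $d$-simplices is $2^{2^{d+O(\log d)}}$. We do not know the best constant in Theorem~\ref{thm:main}.

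The proofs use no computer calculations. They go as follows:
\begin{itemize}
\item For Theorem~\ref{thm:upper} we project $P$ onto a polytope $Q$ of small volume and look at the fiber over an interior lattice point of $Q$. This extends the approach of~\cite{IS1}, where the fiber is a segment. If $Q$ has the largest possible dimension then all projections of the fiber are large, and Section~\ref{sec:bodies} bounds the volume of such hollow bodies. There we take a reduced basis in the style of Kannan and Lov\'asz~\cite{KL} and apply Blaschke shakings, which Freyer and Lucas~\cite{FL} used for lattice point inequalities. We finish with a majorization argument like that in Soundararajan's note on Egyptian fractions~\cite{Sound}.

\item For Theorem~\ref{thm:lower} we use simplices with vertices $0$ and $c_je_j+e_{\sigma(j)}$, where $\sigma$ is a cyclic permutation. With all $c_j$ equal they go back to Seb\H{o}~\cite{Sebo}; see also~\cite{DKNS}. We make small and large coefficients alternate along the cycle, an idea that appears in the hypersurfaces of Esser, Totaro and Wang~\cite{ETW}.
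\end{itemize}

Section~\ref{sec:further} has two complements. The bound in the Sankaran--Santos theorem on terminal weighted blowups grows doubly exponentially, and testing emptiness is coNP-complete. We do not treat polytopes that have interior lattice points; for those see~\cite{AKN,LTTZ,ZPW}.

\section{Maximum volume of hollow bodies with large projections}
\label{sec:bodies}

The goal of this section is Theorem~\ref{thm:bodies}. Except in one case, it applies to arbitrary convex bodies.

\subsection{Tools from convex geometry}

We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. Volumes in a translate of a rational subspace are taken with respect to the lattice of that subspace. The \emph{width} of a convex body $K$ is the smallest length of a $1$-projection. Its \emph{rational diameter} $\diam(K)$ is the largest $\ell$ such that $\ell u\in K-K$ for some nonzero lattice vector $u$.

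Besides Minkowski's First Theorem and the Brunn--Minkowski inequality, we need:
\begin{enumerate}
\item (Fejes T\'oth and Makai~\cite{FM}) A planar convex body of width $w$ has $\Vol\ge\frac34w^2$.
\item (Berwald~\cite{Berwald}) If $\varphi\ge0$ is concave on a convex body $Q\subset\R^j$ and $\avg$ denotes the mean value on $Q$, then for every integer $n\ge1$
\begin{equation}
\label{eq:berwald}
\binom{j+n}{n}\avg(\varphi^n)\le\big((j+1)\avg\varphi\big)^n.
\end{equation}
\end{enumerate}

The \emph{shaking} $\sh_iK$ of a compact convex set $K$ is obtained by sliding every chord of $K$ parallel to $e_i$ along its line, until its lower end lies in $\{x_i=0\}$. Shaking preserves convexity, volume and inclusions, and it satisfies $\sh_iK+\sh_iL\subset\sh_i(K+L)$.

Shaking also preserves hollowness. Indeed, if $x$ is an interior lattice point of $\sh_iK$ then $x_i\ge1$. Hence the lattice line $x+\R e_i$ meets the interior of $K$ in a segment of length greater than one.

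A convex body $A\subset\R^r_{\ge0}$ is \emph{anti-blocking} if $0\le x\le y$ and $y\in A$ imply $x\in A$. For $I\subset[r]$ we denote by $A_I$ its intersection with the coordinate subspace $\R^I$. This is also its projection to $\R^I$.

\begin{lemma}
\label{lemma:shake}
Let $K\subset\R^r$ be a hollow convex body. There are $t$-projections $K_t$ of $K$, for $t\in[r]$, and a hollow anti-blocking body $A\subset\R^r$ such that, with $\ell_t:=\diam(K_t)$:
\begin{enumerate}
\item $\Vol(A_{[t]})=\Vol(K_t)$ and $A_{\{t\}}=[0,\ell_te_t]$.
\item $\vol(A_{\{i,\dots,t\}})\le\ell_t^{\,t-i+1}$ for all $1\le i\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_r=K$, and let $K_{t-1}$ be the projection of $K_t$ along a direction in which its rational diameter is attained. Choose a lattice basis in which $K_t$ is the projection of $K$ to the first $t$ coordinates. Then $\ell_t$ is attained in the direction $e_t$. Let
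\[
A:=\sh_1\sh_2\cdots\sh_rK .
\]

After $\sh_i$ is applied, the slices $\{x_i=u\}$ decrease with $u\ge0$. Later shakings act slice by slice and keep this property. So $A$ is anti-blocking and $A_{[t]}=\sh_1\cdots\sh_tK_t$, which gives (1).

For (2) we may assume $t=r$. Let $I=\{i,\dots,r\}$ and $\sh=\sh_i\cdots\sh_r$. The shakings in the first $i-1$ coordinates do not change the projection to $\R^I$. Hence $A_I$ is the union of the sets $\sh F$, where $F\subset\R^I$ runs over the fibers of $K\to\R^{i-1}$.

Let $E=(K-K)\cap\R^I$. The body $E/\ell_r$ has no nonzero lattice point in its relative interior, so $\vol(E)\le(2\ell_r)^{|I|}$ by Minkowski's Theorem. Each $\sh_j$ ignores a change of sign of $x_j$ and commutes with the other changes of sign, so $\sh(-F)=\sh F$. Therefore
\[
2\sh F=\sh F+\sh(-F)\subset\sh(F-F)\subset\sh E .
\]
Thus $2A_I\subset\sh E$, and (2) follows.
\end{proof}

From now on we write $V_t:=\Vol(K_t)$. The next lemma bounds $V_n$ using only some of the coefficients of an inequality valid on $A$.

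\begin{lemma}
\label{lemma:subset}
In the situation of Lemma~\ref{lemma:shake}, let $\beta\in\R^r_{\ge0}$ satisfy $\beta\cdot x\le1$ on $A$. Let $I\subset[r]$ have $t\ge1$ elements, the largest being $n=t+m$. Suppose $\beta_i\ge b>0$ for all $i\in I$, and let $p=\prod_{i\in I}\beta_i$. Then
\[
V_n\le\frac{n!}{t!}\,\frac{(2/b)^m}{p}.
\]
If $m=1$ then, moreover, $V_n\le 2t/(bp)$.
\end{lemma}

\begin{proof}
We have $\ell_i\le1/\beta_i\le1/b$ for $i\in I$, and $\vol(A_I)\le1/(t!\,p)$. Split $[n]\setminus I$ into maximal runs of consecutive integers. Each run $R$ is followed by an index $i\in I$, and $A_{R\cup\{i\}}$ contains the pyramid with base $A_R$ and apex $\ell_ie_i$. By Lemma~\ref{lemma:shake}(2),
\[
\vol(A_R)\le(|R|+1)\,\ell_i^{|R|}\le(2/b)^{|R|}.
\]
Since $A_{[n]}\subset A_I\times\prod_RA_R$, the first bound follows.

Now let $m=1$, so that $I=[n]\setminus\{j\}$ with $j<n$. Put $E=A_{\{j,j+1\}}$, $\ell=\ell_{j+1}$ and $\gamma=\beta_{j+1}$. Then $\vol(E)\le\ell^2$ and $\ell\le1/\gamma$. We claim that
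\[
\vol(E\cap\{x_{j+1}\le u\})\le 2u/\gamma-u^2\qquad\text{for }0\le u\le1/\gamma.
\]
For $u\le\ell$, the set $E\cap\{x_{j+1}\ge u\}$ contains a homothetic copy of $E$ of ratio $1-u/\ell$, so the left side is at most $2u\ell-u^2$. For $u\ge\ell$ it is at most $\ell^2\le u^2$. This proves the claim.

Since $(1-\gamma u)^{t-1}$ is non-negative and non-increasing on $[0,1/\gamma]$, the claim gives
\[
\int_E(1-\gamma x_{j+1})^{t-1}\le\int_0^{1/\gamma}(1-\gamma u)^{t-1}\Big(\frac2\gamma-2u\Big)du=\frac{2}{(t+1)\gamma^2}.
\]
The fiber of $A_{[n]}$ over $x\in E$ lies in a simplex of volume $\gamma(1-\gamma x_{j+1})^{t-1}/((t-1)!\,p)$. Integrating and multiplying by $(t+1)!$ gives $V_n\le2t/(\gamma p)$.
\end{proof}

\subsection{Wide polygons of small diameter}

\begin{lemma}
\label{lemma:polygon}
Let $K$ be a lattice polygon of width at least three. Then either $\diam(K)\ge5/2$, or $\Vol(K)=7$ and $\diam(K)\ge7/3$.
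\end{lemma}

\begin{proof}
Assume $\diam(K)<5/2$. No two lattice points of $2K$ are congruent modulo $5$, so there are at most $25$ of them. By Pick's formula their number is $2\Vol(K)+b+1$, where $b\ge3$ counts the boundary lattice points of $K$. Hence $\Vol(K)\le10$, and by Fejes T\'oth--Makai the width is exactly three.

So let $K\subset[0,3]\times\R$. Since $K$ has no segment of lattice length three, after a shear and a reflection we may assume that $(0,0),(3,1)\in K$. This setting is symmetric under $(x,y)\mapsto(3-x,1-y)$.

The point $(1,2)$ is not in $K$, because otherwise $K$ contains $(\frac12,1)$ and $(3,1)$. By symmetry $(2,-1)\notin K$. Now $K$ contains $(1,\frac13)$ and $(2,\frac23)$, and no two of its lattice points are congruent modulo $3$. So its lattice points are among
\[
\{0\}\times\{-1,0\},\quad \{1\}\times\{-2,\dots,1\},\quad \{2\}\times\{0,\dots,3\},\quad \{3\}\times\{1,2\}.
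\]
All of these except $(2,3)$ and $(1,-2)$ satisfy $0\le x-y\le2$. As the width is three, we may assume by symmetry that $(2,3)\in K$.

Then $K$ contains the triangle with vertices $(0,0),(3,1),(2,3)$, which has normalized volume $7$ and a vertical chord of length $7/3$. We check that $K$ equals this triangle. If $(3,2)\in K$ then $K$ contains $(0,0)$ and $(\frac52,\frac52)$. If $K$ contains any other listed point outside the triangle, the segment from it to $(3,1)$ meets $\{x=2\}$ at height at most $\frac12$. Both cases contradict $\diam(K)<5/2$.
\end{proof}

\subsection{The volume bound}

Fix a positive integer $N$ and define, for $t\ge1$,
\[
a_t:=\frac{N_{t-1}+1}{N},\qquad
T_t:=a_1\cdots a_t=\frac{N_t}{N^{t+1}},\qquad
B_t:=T_{t-1}\frac{N_{t-1}}{N}=\frac{N_{t-1}^{\,2}}{N^{t+1}},
\]
with $T_0=1$. Then $B_t<T_t$ and $B_{t+1}=N_{t-1}a_tT_t$. From $\frac1{N_i+1}=\frac1{N_i}-\frac1{N_{i+1}}$ we get
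\begin{equation}
\label{eq:sum}
\frac1{a_1}+\dots+\frac1{a_{r-1}}+\frac N{N_{r-1}}=1 .
\end{equation}

\begin{theorem}
\label{thm:bodies}
Let $r\ge2$ and suppose $N_{r-2}\ge6$. Let $K\subset\R^r$ be a hollow convex body whose $t$-projections all have normalized volume greater than $T_t$, for $1\le t<r$. If $N=1$, assume also that $K$ is a lattice polytope whose $3$-projections all have rational diameter greater than $12/5$. Then $\Vol(K)<B_r$.
\end{theorem}

\begin{proof}
Suppose $\Vol(K)\ge B_r$ and apply Lemma~\ref{lemma:shake}. Then
\begin{equation}
\label{eq:VB}
V_n\ge B_n\quad\text{for all }n\in[r],\text{ with strict inequality if }n<r.
\end{equation}
Since $A$ is hollow and anti-blocking, it is disjoint from $\one+\R^r_{>0}$. Separating these two sets gives a vector $\beta\in\R^r_{\ge0}$ with $\sum\beta_i=1$ and $\beta\cdot x\le1$ on $A$. Let $b_1\ge\dots\ge b_r$ be its entries in decreasing order. Then $b_1\cdots b_r\le1/V_r\le1/B_r$. We claim that
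\begin{equation}
\label{eq:claim}
b_1\cdots b_t<1/T_t\qquad\text{for }1\le t<r.
\end{equation}

Let us first see that the claim leads to a contradiction. Call $y_1,\dots,y_r$ the summands in~\eqref{eq:sum}. Their partial products are $1/T_1,\dots,1/T_{r-1},1/B_r$. Let $b_k$ be the last nonzero entry and put $b_{k+1}=0$. Since $b_1\ne y_1$,
\[
0\ge\sum_{i=1}^k(y_i-b_i)>\sum_{i=1}^kb_i\log\frac{y_i}{b_i}
=\sum_{t=1}^k(b_t-b_{t+1})\log\frac{y_1\cdots y_t}{b_1\cdots b_t}\ge0,
\]
which is absurd.

To prove~\eqref{eq:claim}, let $t$ be the smallest index for which it fails. Then $b_t\ge1/a_t$, with strict inequality if $t\ge2$. There are two cases.

\smallskip
\emph{Case 1: $N\ge2$ or $t\ge3$.} Then $N_{t-1}\ge2t$. Let $I$ index the $t$ largest entries of $\beta$ and let $n=t+m$ be its largest element. We apply Lemma~\ref{lemma:subset} with $b=b_t$ and $p\ge1/T_t$.
\begin{itemize}
\item If $m=0$ then $V_t\le T_t$, against the hypothesis.

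\item If $m=1$ then $V_n\le2t\,a_tT_t\le N_{t-1}a_tT_t=B_n\le V_n$. The first inequality is strict if $t\ge2$. The second is strict if $t=1$ and $r=2$, since then $N\ge6$. The last is strict if $t=1$ and $r>2$. So this is impossible.

\item If $m\ge2$ then $V_n\le B_n/R_m$, where
\[
R_m:=\frac{t!\,B_{t+m}}{(t+m)!\,(2a_t)^m\,T_t}.
\]
We have $R_1=N_{t-1}/(2t+2)\ge1/2$. For $i\ge t$ we have both $N_i\ge2(N_{t-1}+1)$ and $N_i\ge2i+4$. Hence, with $i=t+m-1$,
\[
\frac{R_{m+1}}{R_m}=\frac{(N_i+1)^2}{(2i+4)(N_{t-1}+1)}>2\qquad\text{for all }m\ge1.
\]
So $R_m>1$ for $m\ge2$, which contradicts~\eqref{eq:VB}.
\end{itemize}

\emph{Case 2: $N=1$ and $t\le2$.} Here $r\ge4$ and $(T_1,T_2,T_3)=(2,6,42)$. We must show that $\beta_i<1/2$ and $\beta_i\beta_j<1/6$ for $i\ne j$.

Since $K$ is a lattice polytope, its width is at least three and $V_3\ge43$. So $\ell_1\ge3$, Lemma~\ref{lemma:polygon} applies to $K_2$, and $\ell_3>12/5$ by hypothesis. For $n\ge4$, Lemma~\ref{lemma:shake}(2) gives $\ell_n^n\ge(s_n-1)^2/n!>(13/5)^n$. Hence $\ell_i>2$ for all $i$. Also $\ell_i\ell_j>6$ for $i\ne j$, except perhaps when $\{i,j\}=\{2,3\}$ and $V_2=7$. As $\beta_i\le1/\ell_i$, only this exception remains.

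In that situation $A_{[2]}$ has normalized volume $7$ and contains $\conv(0,3e_1,\frac73e_2)$, so it equals this triangle. Integrating $\beta_3x_3\le1-\beta_2x_2$ over it gives $\beta_3V_3\le21(1-\frac79\beta_2)$. Therefore
\[
\beta_2\beta_3\le\frac{21}{43}\,\beta_2\Big(1-\frac79\beta_2\Big)\le\frac{21}{43}\cdot\frac9{28}<\frac16.\qedhere
\]
\end{proof}

\section{Maximum volume of sporadic hollow polytopes}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The plan is:
\begin{itemize}
\item If $P$ projects onto $Q$, then one fiber controls the volume of $P$, provided that it is not too close to the boundary of $Q$ (Lemma~\ref{lemma:fiber}).
\item If $Q$ is small and not hollow, it has an interior lattice point that is not too close to the boundary (Lemmas~\ref{lemma:depth} and~\ref{lemma:three}).
\item If $Q$ has maximal dimension among the small projections, then Theorem~\ref{thm:bodies} applies to the fiber over that point.
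\end{itemize}

\subsection{From one fiber to the whole polytope}

Let $Q\subset\R^j$, with $j\ge1$, be a rational $j$-polytope with centroid $c$. For each facet $F$ let $f_F$ be the lattice distance to $F$. This is the affine function with primitive integer linear part that vanishes on $F$ and is non-negative on $Q$. For $y$ in the interior of $Q$ define
\[
W(Q,y):=(j+1)\max_F\frac{f_F(c)}{f_F(y)}.
\]

\begin{lemma}
\label{lemma:fiber}
Let $P\subset\R^j\times\R^n$ be a convex body that projects onto $Q$, and let $P_y\subset\R^n$ be its fiber over an interior point $y$ of $Q$. Then
\[
\Vol(P)\le\Vol(Q)\,W(Q,y)^n\,\Vol(P_y).
\]
\end{lemma}

\begin{proof}
By Brunn--Minkowski, $\varphi(z):=\Vol(P_z)^{1/n}$ is concave on $Q$. Let $\mu=(j+1)/W(Q,y)\in(0,1]$. We have $f_F(y)\ge\mu f_F(c)$ for all $F$, so $y\in\mu c+(1-\mu)Q$. By concavity and Jensen's inequality, $\varphi(y)\ge\mu\varphi(c)\ge\mu\avg\varphi$. Since
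\[
\Vol(P)=\binom{j+n}{n}\Vol(Q)\avg(\varphi^n),
\]
the statement follows from~\eqref{eq:berwald}.
\end{proof}

\begin{lemma}
\label{lemma:depth}
For every facet $F$ of $Q$ we have $(j+1)f_F(c)\le\Vol(Q)/\Vol(F)$, with equality only if $Q$ is a pyramid over $F$.

In particular, if $Q$ has its vertices in $\frac1q\Z^j$, then every interior lattice point $y$ satisfies $W(Q,y)\le q^j\Vol(Q)$.
\end{lemma}

\begin{proof}
The first statement is clear for $j=1$, where $\Vol(F)=1$. For $j\ge2$ let $H=\Vol(Q)/\Vol(F)$. Then $\max_Qf_F\le H$, with equality only if $Q$ is a pyramid over $F$.

For $u\in[0,H]$ let $\psi(u)$ be the normalized volume of the slice $Q\cap\{f_F=u\}$, and let $\psi_0(u)=\Vol(F)(1-u/H)^{j-1}$. These functions have the same integral and the same value at $0$. Since $\psi^{1/(j-1)}$ is concave on its support, $\psi-\psi_0$ is first non-negative and then non-positive. Hence $\int u\psi\le\int u\psi_0$, which says that $f_F(c)\le H/(j+1)$. Equality forces $\psi=\psi_0$, and so $\max_Qf_F=H$.

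The second statement follows because $\Vol(F)\ge q^{1-j}$ and $f_F(y)\ge1/q$.
\end{proof}

\begin{lemma}
\label{lemma:three}
Let $Q$ be a lattice $3$-polytope with $\Vol(Q)\ge43$ and $\diam(Q)\le12/5$. Then $Q$ has an interior lattice point $y$ with $W(Q,y)<42$ and $\Vol(Q)\,W(Q,y)<42^2$.
\end{lemma}

\begin{proof}
For $\tau\le5/12$, the interior of $\tau Q$ maps injectively to the torus $\R^3/\Z^3$. In particular, $\Vol(Q)\le6\,(12/5)^3<83$. Take $\tau=5/12$ if $\Vol(Q)\le46$, and $\tau=2/5$ otherwise. In both cases $\vol(\tau Q)>1/2$.

So, for every $x$, the images of $\tau Q$ and $x-\tau Q$ in the torus intersect. That is, $2\tau Q+\Z^3=\R^3$. Hence $c+2\tau(Q-c)$ contains a lattice point $y$, and $W(Q,y)\le4/(1-2\tau)$. This bound equals $24$ in the first case and $20$ in the second. Both $46\cdot24$ and $82\cdot20$ are less than $42^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

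Let $P$ be a sporadic hollow $d$-polytope with vertices in $\frac1q\Z^d$. For $0\le j<d$, call a $j$-projection $Q$ of $P$ \emph{small} if
\begin{itemize}
\item[(a)] $\Vol(Q)\le q_j/q^{j+1}$, or
\item[(b)] $q=1$, $j=3$, $\Vol(Q)\ge43$ and $\diam(Q)\le12/5$.
\end{itemize}
The $0$-projection, a point of volume one, is small. Fix a small projection $Q$ with $j$ as large as possible, and put $N=q_j$ and $r=d-j$. Then $N_i=q_{j+i}$ for all $i$.

\subsubsection*{The upper bound}
If $j\ge1$ then $Q$ is not hollow, because $P$ is sporadic. By Lemma~\ref{lemma:depth} in case (a) and Lemma~\ref{lemma:three} in case (b), it has an interior lattice point $y$ with
\[
\Vol(Q)\,W(Q,y)^n\le N^{n+1}/q^{j+n+1}\qquad\text{for all }n\ge1.
\]
In case (b) this inequality is strict. Choose lattice coordinates $\R^d=\R^j\times\R^r$ in which $Q$ is the projection to the first factor. The fiber $K:=P_y\subset\R^r$ is a hollow convex body. If $j=0$ we put $K:=P$.

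Every $n$-projection $K'$ of $K$ is the fiber over $y$ of a $(j+n)$-projection $P'$ of $P$, obtained by applying the same map to the factor $\R^r$. Lemma~\ref{lemma:fiber} gives
\begin{equation}
\label{eq:transfer}
\Vol(P')\le\frac{N^{n+1}}{q^{j+n+1}}\Vol(K').
\end{equation}
For $j=0$ this holds trivially.

If $r=1$ then $\Vol(K)\le1=B_1$. If $r\ge2$ we check the hypotheses of Theorem~\ref{thm:bodies}:
\begin{itemize}
\item $N_{r-2}=q_{d-2}\ge6$, since $d\ge4$.
\item For $1\le n<r$ the projection $P'$ is not small. So $\Vol(P')>N_n/q^{j+n+1}$, and~\eqref{eq:transfer} gives $\Vol(K')>T_n$.
\item If $N=1$ then $q=1$ and $j=0$. So $K=P$ is a lattice polytope. Its $3$-projections are not small, so they have rational diameter greater than $12/5$.
\end{itemize}
Hence $\Vol(K)<B_r$ if $r\ge2$. For any $r$, taking $n=r$ in~\eqref{eq:transfer} now yields
\[
\Vol(P)\le\frac{N^{r+1}B_r}{q^{d+1}}=\frac{q_{d-1}^{\,2}}{q^{d+1}}.
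\]

\subsubsection*{Sharpness}
Take $N=q$ and consider the simplex (compare~\cite{AWW,ZPW})
\[
\conv\Big(0,\,a_1e_1,\dots,a_{d-1}e_{d-1},\,\frac{q_{d-1}}{q}e_d\Big).
\]
It has its vertices in $\frac1q\Z^d$ and normalized volume $q_{d-1}^{\,2}/q^{d+1}$. By~\eqref{eq:sum}, the point $\one$ lies on the facet opposite to the origin, so the simplex is hollow. Every facet contains one of the points $\one$ or $\one-e_i$ in its relative interior. So no larger convex set is hollow, and the simplex is sporadic.

\subsubsection*{Uniqueness}
Let $q=1$ and $\Vol(P)=(s_d-1)^2$. By the strict inequalities above, $r=1$ and we are in case (a), with $N=s_d-1$. Write
\[
P=\{(z,x_d): z\in Q,\ g(z)\le x_d\le g(z)+h(z)\}.
\]
For \emph{every} interior lattice point $y$ of $Q$ we have $h(y)\le1$, and so
\[
N^2=\Vol(Q)\,d\avg h\le\Vol(Q)\,d\,h(c)\le\Vol(Q)^2h(y)\le N^2.
\]
Hence $\Vol(Q)=N$ and $h(y)=1$, and the concave function $h$ is affine. Since $g$ is convex and $g+h$ is concave, $g$ is affine too.

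Write $h$ as a non-negative combination of the functions $f_F$, and let $F$ be a facet that occurs in it. Equality above forces $d\,f_F(c)=Nf_F(y)$. By Lemma~\ref{lemma:depth}, $Q$ is a pyramid over $F$, the facet $F$ is a unimodular simplex, and $f_F(y)=1$. So $Q$ is a simplex of height $N$ over $F$, with all its interior lattice points at height one. The slice at that height is a translate of $(1-1/N)F$, which contains at most one lattice point.

Thus $Q$ has exactly one interior lattice point $y$, and $y$ has a barycentric coordinate equal to $1/(s_d-1)$. By \cite[Theorem 2.1]{AKN}, the only lattice $(d-1)$-simplex with these two properties is $\conv(0,s_1e_1,\dots,s_{d-1}e_{d-1})$. In it, $F$ must be the facet opposite to the origin, and so $h=f_F$.

Finally, $g$ takes integer values at the vertices of $F$. It also does at $y$, because the fiber over $y$ is a hollow segment of length one. These points form an affine lattice basis, so a unimodular shear makes $g=0$. Then $P=S_d$. \qed

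\section{Construction of large sporadic empty simplices}
\label{sec:lower}

We first give conditions for the simplices in a certain family to be empty and sporadic. We then choose the parameters so that the determinant is large.

\subsection{Loop simplices}

Let $\sigma$ be a cyclic permutation of $[d]$ with inverse $\tau$, and let $c_1,\dots,c_d\ge2$ be integers. Define
\[
v_j:=c_je_j+e_{\sigma(j)},\qquad P:=\conv(0,v_1,\dots,v_d).
\]
The determinant of $P$ is $D=c_1\cdots c_d+(-1)^{d-1}$. The facet opposite to the origin has equation $\beta\cdot x=1$, where
\begin{equation}
\label{eq:beta}
\beta_j=(1-\beta_{\sigma(j)})/c_j .
\end{equation}
The right-hand side defines a contraction of $[0,\frac12]^d$ into itself. So $\beta$ lies in this cube, and $\beta_j\ge1/(2c_j)$. We put
\[
\varepsilon:=\beta_1+\dots+\beta_d-1.
\]

\begin{lemma}
\label{lemma:loop}
\
\begin{enumerate}
\item If $\varepsilon>0$ then $P$ is empty.
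\item If, moreover, $3\varepsilon<\min_j\beta_j$ and at most one $c_j$ equals $2$, then $P$ is sporadic.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of a point $x=\sum\lambda_jv_j$ are
\begin{equation}
\label{eq:lambda}
x_j=c_j\lambda_j+\lambda_{\tau(j)}.
\end{equation}

(1) Let $x$ be a lattice point of $P$. Since $\beta\cdot\one>1$, some $x_j$ is zero, and then $\lambda_j=0$. Going around the cycle with~\eqref{eq:lambda} shows that all $\lambda_i$ are integers. So $x$ is a vertex.

(2) Consider the linearly independent functionals $g_j(x):=x_j-x_{\tau(j)}/c_{\tau(j)}$, and let $C$ be the open cone where all of them are positive. Let $x\in C$. Going around the cycle gives $x_j>x_j/(c_1\cdots c_d)$, so $x_j>0$. The contraction $\lambda\mapsto\big((x_j-\lambda_{\tau(j)})/c_j\big)_j$ maps the box $\prod_j[0,x_j/c_j]$ into itself, and its values there have positive entries. So the solution of~\eqref{eq:lambda} is positive. That is, every $x\in C$ with $\beta\cdot x<1$ is interior to $P$.

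Let $u\ne0$ be any direction. We will find such a point $x$ in $\Z^d+\R u$, which shows that the projection of $P$ along $u$ is not hollow.

Scale $u$ so that $\max_j|g_j(u)|/g_j(\one)=1$. Choose an index $j$ attaining this maximum, with $c_{\tau(j)}\ge3$ if possible. Choose the sign of $u$ so that $g_j(u)=g_j(\one)$.

If $\beta\cdot u>\varepsilon$ we take $x=\one-su$ with $s$ slightly smaller than $1$. Otherwise we take $x=\one-e_j+su$ with $s$ close to $1$. Then $\beta\cdot x\le1+3\varepsilon-\beta_j<1$, and
\[
g_j(x)=(1+s)g_j(\one)-1,\qquad g_i(x)\ge g_i(\one)-s|g_i(u)|\quad(i\ne j).
\]
If $c_{\tau(j)}\ge3$ then $g_j(\one)\ge2/3$, and $x\in C$ for $s$ slightly smaller than $1$. If $c_{\tau(j)}=2$ then $g_j(\one)=1/2$ and no other index attains the maximum, so $x\in C$ for $s$ slightly larger than $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $d\ge10$. Write $M_j=s_{j+1}-1$ and $M=M_{d-1}=s_d-1$.

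\subsubsection*{The cycle}
Join two distinct indices $i,j\in[d]$ if $i+j\in\{d,d+2\}$. Add the edge $\{1,d\}$ and, if $d$ is even, the edge $\{d/2,d/2+1\}$. The result is a single cycle. For odd $d$ it is $1,d-1,3,d-3,\dots,d-2,2,d$. For even $d$ it consists of the paths $1,d-1,3,\dots$ and $d,2,d-2,\dots$, joined at both ends. Let $\sigma$ be either orientation of this cycle.

\subsubsection*{The coefficients $c_1,\dots,c_{d-1}$}
An \emph{arc} is a nonempty proper subset $R\subset[d]$ that is consecutive along the oriented cycle. Its weight is $w(R):=\prod_{i\in R}(-1/c_i)$. Suppose $c_1,\dots,c_{j-1}$ have been chosen, and define
\[
\rho_j^+:=1+\sum_{\substack{R\subset[j-1]\\ R\text{ starts at }\sigma(j)}}w(R),\qquad
\rho_j^-:=1+\sum_{\substack{R\subset[j-1]\\ R\text{ ends at }\tau(j)}}w(R),\qquad
\rho_j:=\rho_j^+\rho_j^-.
\]
Both $\rho_j^+$ and $\rho_j^-$ are alternating sums of decreasing terms, so
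\begin{equation}
\label{eq:rho}
1\ge\rho_j\ge\prod_{\substack{i<j\\ i\text{ adjacent to }j}}\Big(1-\frac1{c_i}\Big)\ge\frac14.
\end{equation}

Let $G_j:=c_1\cdots c_j$, with $G_0=1$. If $j<d$, the arcs in $\rho_j^+$ are disjoint from those in $\rho_j^-$, because none of them contains $j$ or $d$. So $\rho_jG_{j-1}$ is a positive integer, and we define
\[
c_j:=\rho_jG_{j-1}+1\qquad(j<d).
\]
The arcs in $[j]$ that contain $j$ have total weight $-\rho_j/c_j=1/G_j-1/G_{j-1}$. Summing over $j<d$, and writing $G:=G_{d-1}$, we get
\begin{equation}
\label{eq:gap}
\sum_{R\subset[d-1]}w(R)=\frac1G-1.
\end{equation}

\subsubsection*{Their size}
Let $\theta_j=G_j/M_j$. We have $G_j=G_{j-1}(\rho_jG_{j-1}+1)$ and $M_j=M_{j-1}(M_{j-1}+1)$. By induction, $\rho_j\theta_{j-1}^2\le\theta_j\le1$. So $G\le M$ and, by~\eqref{eq:rho},
\[
\frac{\rho_dG^2}{M^2}\ge\prod_{j=1}^d\rho_j^{\,2^{d-j}}\ge\prod_{i<d}\Big(1-\frac1{c_i}\Big)^{E_i},
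\]
where $E_i$ is the sum of $2^{d-j}$ over the neighbors $j>i$ of $i$.

By the choice of the cycle, $E_1=3$, and $E_i\le2^i+2^{i-2}$ for $2\le i\le(d+1)/2$. All other $E_i$ vanish. An index $i\le d/2$ has no smaller neighbor, so $\rho_i=1$ and $c_i=s_i$. This covers $i\le5$. It also shows that $c_i>(s_i-1)/4$ for all $i\le(d+1)/2$. Hence the factors with $i\ge6$ have product at least $1-\sum_{i\ge6}5\cdot2^i/(s_i-1)>0.9999$. Altogether,
\begin{equation}
\label{eq:constant}
\frac{\rho_dG^2}{M^2}>0.9999\,\Big(\frac12\Big)^{3}\Big(\frac23\Big)^{5}\Big(\frac67\Big)^{10}\Big(\frac{42}{43}\Big)^{20}\Big(\frac{1806}{1807}\Big)^{40}>\frac1{465}.
\end{equation}

\subsubsection*{The coefficient $c_d$}
Let $c_d\ge2$ be arbitrary for the moment. For $i<d$ let $R_i$ be the arc from $i$ to $\tau(d)$. Iterating~\eqref{eq:beta} until the index $d$ appears gives
\[
\beta_i=w(R_i)\beta_d-\sum_{\substack{R\subset[d-1]\\ R\text{ starts at }i}}w(R).
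\]
Adding these equations and using~\eqref{eq:gap}, we get $\varepsilon=\rho_d^-\beta_d-1/G$. Put $\eta=(-1)^{d-1}/G$, so that $D=G(c_d+\eta)$. The equation for $i=\sigma(d)$, together with~\eqref{eq:beta}, gives $\beta_d=\rho_d^+/(c_d+\eta)$. Therefore
\[
\varepsilon D=\rho_dG-\eta-c_d .
\]
By Cramer's rule $\varepsilon D$ is an integer, so $\rho_dG-\eta$ is an integer.

For each integer $m$ with $1\le m\le M/7000$ we now take $c_d:=\rho_dG-\eta-m$. By~\eqref{eq:constant},
\[
D=\rho_dG^2-mG>\Big(\frac1{465}-\frac1{7000}\Big)M^2>\frac{M^2}{500}.
\]
In particular $c_d>M/500-1>3$. Among the other coefficients only $c_1$ equals $2$, and all $c_j$ are at most $G\le M$. So $\beta_j\ge1/(2M)$ for every $j$, while
\[
0<\varepsilon=\frac mD<\frac1{14M}.
\]
By Lemma~\ref{lemma:loop}, $P$ is empty and sporadic. Different values of $m$ give different determinants. \qed

\medskip
Since $S_d$ is not empty, Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

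\section{Weighted blowups and the emptiness test}
\label{sec:further}

\subsection*{Weighted blowups}
Let $n\in\Z^d_{>0}$ be primitive. The blowup of affine $d$-space with weights $n$ has terminal singularities exactly when the simplex
\[
\Delta(n):=\conv(e_1,\dots,e_d,n)
\]
is empty. Sankaran and Santos~\cite{SS}, proving a conjecture of Birkar, showed that the smallest weight is then bounded in terms of $d$. Let $w_d$ be the optimal bound. They found $w_4=32$.

\begin{corollary}
For $d\ge10$ we have $(s_d-1)/1000<w_d\le(s_d-1)^2$.
\end{corollary}

\begin{proof}
For the upper bound we argue as in~\cite{SS}. An empty $\Delta(n)$ projects onto a sporadic hollow lattice polytope $Q$ of dimension at most $d$. By Theorems~\ref{thm:known}(1) and~\ref{thm:upper}, $\Vol(Q)\le(s_d-1)^2$. The image of the origin is not interior to $Q$. So the lattice distance to some facet of $Q$ pulls back to a non-constant integer affine function $f$ with $f(0)\le0\le f(e_i)$. Then
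\[
\Vol(Q)\ge f(n)=\sum_in_if(e_i)-\Big(\sum_in_i-1\Big)f(0)\ge\min_in_i .
\]

For the lower bound take the simplex $P$ of Section~\ref{sec:lower} with $m=1$. The simplex $\conv(\one,v_1,\dots,v_d)$ has determinant $\varepsilon D=1$, so the vectors $v_j-\one$ form a lattice basis. Write $\one=\sum\lambda_jv_j$. Then $\sum\lambda_j=1+1/D$, and so $-\one=\sum D\lambda_j(v_j-\one)$. Thus $P$ is equivalent to $\Delta(n)$ for the primitive vector $n=D\lambda$. Equation~\eqref{eq:lambda} gives $\lambda_j\ge1/(2c_j)$, by the argument used for $\beta$. Hence $n_j\ge D/(2M)>M/1000$.
\end{proof}

\subsection*{Testing emptiness}
The enumeration in~\cite{IS1} tests a simplex of determinant $D$ for emptiness by running through $D$ residue classes. Seb\H{o}~\cite{Sebo} asked whether emptiness has a good characterization when the dimension is part of the input. The following short argument, which we have not found in the literature, shows that it has none unless $\mathrm{NP}=\mathrm{coNP}$.

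\begin{proposition}
Deciding whether a lattice simplex given by its vertices is empty is coNP-complete.
\end{proposition}

\begin{proof}
A lattice point that is not a vertex certifies non-emptiness. For hardness we use the NP-complete problem Exact Cover~\cite{Karp}: given a $0/1$ matrix $H$ with $n\ge2$ columns, none of them zero, decide whether $Hx=\one$ for some $x\in\{0,1\}^n$.

Let $\Lambda$ be the lattice of pairs $(x,x')\in\Z^n\times\Z^n$ for which all entries of $x+x'$ and of $Hx$ have one common residue modulo $n$. Let $P$ be the simplex of non-negative vectors in $\R^{2n}$ with coordinate sum $n$. Its vertices lie in $\Lambda$. An affine basis for the points of $\Lambda$ in the hyperplane of $P$ can be computed in polynomial time, and this presents $P$ as a lattice simplex in $\R^{2n-1}$.

Let $(x,x')\in P\cap\Lambda$. If the common residue is zero, then $x+x'=ne_i$ for some $i$. Since the $i$-th column of $H$ is nonzero, $x_i\in\{0,n\}$ and the point is a vertex. If the residue is not zero, then $x+x'=\one$, so $x\in\{0,1\}^n$ and $Hx=\one$. Conversely, every such $x$ gives a point $(x,\one-x)\in P\cap\Lambda$ that is not a vertex.
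\end{proof}

\end{document}
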